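# Face numbers of generalized permutohedra from Pascal's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grujić, Pešović and Stojadinović proved that the weighted quasisymmetric enumerator of a generalized permutohedron specializes to its $f$-polynomial, and they computed its antipode. We give a short proof of both theorems from the definitions. We cut the normal cones along the hyperplanes $\omega_i=\omega_j$, one at a time, and apply Pascal's rule at each cut. The proof uses no Euler characteristic, Ehrhart theory, $P$-partitions or Hopf monoids. It also gives a sign-free refinement of the first theorem.

## 1. Statements and background

Let $n\ge1$ and let $Q\subset\mathbb R^n$ be a polytope. For $\omega\in\mathbb R^n$, let $Q_\omega$ be the face on which $\langle\omega,\cdot\rangle$ is maximal. Faces are nonempty and include $Q$ itself. The $f$-polynomial is $f(Q,q)=\sum_G q^{\dim G}$, summed over the faces $G$.

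An ordered partition $(A_1,\dots,A_k)$ of $[n]$, or equivalently a flag of subsets, defines a *braid cell* $B$. It consists of the vectors $\omega$ that are constant on each block and satisfy $\omega_{A_1}<\dots<\omega_{A_k}$. Two vectors lie in the same braid cell exactly when they give the same sign ($+$, $0$ or $-$) to every difference $\omega_i-\omega_j$.

The polytope $Q$ is a *generalized permutohedron* if its normal fan coarsens the braid fan. This means that $Q_\omega$ is the same face $Q_B$ for all $\omega$ in a braid cell $B$. Its weighted enumerator is
$$F_q(Q)=\sum_{\omega\in\mathbb Z_{>0}^n}q^{\dim Q_\omega}\,\mathbf x_\omega,\qquad \mathbf x_\omega=x_{\omega_1}\cdots x_{\omega_n}.$$

The cell $B$ above has dimension $k$. Its positive integer points are enumerated by the monomial quasisymmetric function
$$M_B=M_{(a_1,\dots,a_k)}=\sum_{i_1<\dots<i_k}x_{i_1}^{a_1}\cdots x_{i_k}^{a_k},\qquad a_j=|A_j|.$$
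The principal specialization $\mathbf{ps}(F)(m)$ is the polynomial in $m$ obtained by setting $x_1=\dots=x_m=1$ and all other variables to $0$. Thus
$$F_q(Q)=\sum_B q^{\dim Q_B}M_B,\qquad \mathbf{ps}(F_q(Q))(m)=\sum_B q^{\dim Q_B}\binom{m}{\dim B}.\tag{1}$$

In both theorems, $Q\subset\mathbb R^n$ is a generalized permutohedron of any dimension.

**Theorem 1.** *We have*
$$f(Q,q)=(-1)^n\,\mathbf{ps}(F_{-q}(Q))(-1).\tag{2}$$
*More precisely, there are polynomials $c_d(q)$ with nonnegative integer coefficients such that*
$$\mathbf{ps}(F_q(Q))(m)=\sum_G q^{\dim G}\binom{m}{n-\dim G}+\sum_{d=1}^n c_d(q)\binom{m+1}{d}.\tag{3}$$

**Theorem 2.** *The antipode $S$ of the Hopf algebra of quasisymmetric functions satisfies*
$$S(F_q(Q))=(-1)^n\sum_B f(Q_{-B},-q)\,M_B .$$

Here $-B$ is the braid cell of the opposite flag.

### Previous proofs

Formula (2) and Theorem 2 are the main results of Grujić, Pešović and Stojadinović [5, Theorems 4.4 and 4.6], stated there for $\dim Q=n-1$. The known proofs of these and closely related statements take their cancellation from another theorem.

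- The proof in [5] uses the Euler relation for a subdivision of an open cell [5, Proposition 2.3]. Theorem 2 also needs that relation localized to the flags refining a given flag. This step is left to the reader.
- Billera, Jia and Reiner [2, Theorem 9.2] had proved the case $q=0$ using reciprocity for $P$-partitions.
- Aguiar and Ardila [1, Theorem 7.1] computed the antipode of the Hopf monoid of generalized permutohedra by a topological argument. From it, Karaboghossian [6, Theorem 2.8] derived a reciprocity theorem for every character, which contains (2).
- Rehberg [9] interpreted the coefficients of $\mathbf{ps}(F_q(Q))$ at all negative integers using Ehrhart–Macdonald reciprocity.

### What is new

The contribution is a single direct argument for both theorems that uses none of these inputs. It has two features.

1. We give a $d$-dimensional cell the weight $\binom md$. Formula (2) then follows from Pascal's rule, with no alternating sum to evaluate. The refinement (3), which is not in [5], comes with it: $c_d(q)$ counts cuts.
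2. For Theorem 2 we make the same cuts and count only the cells whose closure contains a given point. This replaces the localization step.

The device of cutting a cell into three is not new. It is the basic step in Lawrence's proof of Euler's relation [7], and at $m=-1$ our equation (5) becomes his cancellation. Its analogue for posets is Johnson's recurrence for order polynomials. Browning, Hopkins and Kelley [3] use a variant of that recurrence to prove poset reciprocity. The additivity of signed closures behind Section 3 is also classical in the theory of valuations, where it is usually deduced from Euler's relation.

We use only two facts about polytopes. A face is the convex hull of the vertices it contains, and the faces of a face $G$ are the faces of $Q$ contained in $G$.

## 2. Proof of Theorem 1

A *cell* is a nonempty subset of $\mathbb R^n$ defined by finitely many homogeneous linear equations and strict inequalities. It is convex and open in the subspace defined by its equations, so it has the dimension of that subspace.

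**The starting cells.** The sets $N_G=\{\omega:Q_\omega=G\}$ partition $\mathbb R^n$. If $v$ is a vertex of $G$, then $N_G$ is defined by
$$\langle\omega,v-u\rangle=0\quad(u\in G),\qquad \langle\omega,v-u\rangle>0\quad(u\notin G),\tag{4}$$
where $u$ runs over the vertices of $Q$. The equations have rank $\dim G$, so $N_G$ is a cell of dimension $n-\dim G$.

**The cuts.** Suppose the sign of $h(\omega)=\omega_i-\omega_j$ is not constant on a cell $C$ of dimension $d$. Then $h$ is a nonzero linear form on the span of $C$. Hence $d\ge1$ and $h(C)$ is an open interval, which must contain $0$. Therefore
$$C_+=C\cap\{h>0\},\qquad C_0=C\cap\{h=0\},\qquad C_-=C\cap\{h<0\}$$
are cells of dimensions $d$, $d-1$ and $d$. We call the replacement of $C$ by these three cells a *cut*.

Start with the cells $N_G$. For each pair $i<j$ in turn, cut every current cell on which the sign of $\omega_i-\omega_j$ is not constant. The final cells are the nonempty intersections $N_G\cap B$, where $B$ is a braid cell. Each $B$ lies in a single $N_G$, so the final cells are exactly the braid cells.

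**The count.** Give a cell $C\subseteq N_G$ the weight $q^{\dim G}\binom{m}{\dim C}$. The initial total weight is the first sum in (3). By (1), the final total weight is $\mathbf{ps}(F_q(Q))(m)$. By Pascal's rule, cutting a $d$-dimensional cell in $N_G$ increases the total by
$$q^{\dim G}\left[2\binom md+\binom m{d-1}-\binom md\right]=q^{\dim G}\binom{m+1}{d}.\tag{5}$$
This proves (3), where $c_d(q)$ is the sum of $q^{\dim G}$ over the cuts of $d$-dimensional cells.

Now put $m=-1$. Since $\binom0d=0$ for $d\ge1$ and $\binom{-1}{k}=(-1)^k$, the right side of (3) becomes $(-1)^nf(Q,-q)$. This is (2). ∎

## 3. Proof of Theorem 2

The closure $\overline C$ of a cell is obtained by making its strict inequalities weak. Indeed, the weak system defines a closed set containing $C$. Conversely, if $y$ satisfies the weak system and $c\in C$, then $y+\varepsilon c\in C$ for all $\varepsilon>0$.

In particular, (4) shows that $y\in\overline{N_G}$ if and only if $G\subseteq Q_y$. For the pieces of a cut we get
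$$\overline{C_\pm}=\overline C\cap\{\pm h\ge0\},\qquad \overline{C_0}=\overline C\cap\{h=0\}.$$

Fix $y\in\mathbb R^n$ and keep $m=-1$. Make the same cuts as before, but add up the weights of only those cells whose closure contains $y$. Cutting a cell $C$ does not change this total:

- If $y\notin\overline C$, neither $C$ nor any of its pieces is counted.
- If $y\in\overline C$ and $h(y)\ne0$, exactly one piece is counted. It is $C_+$ or $C_-$, and it has the same weight as $C$.
- If $y\in\overline C$ and $h(y)=0$, all three pieces are counted. The change is (5), which vanishes at $m=-1$.

Equating the final and initial totals gives
$$\sum_{B:\ y\in\overline B}(-1)^{\dim B}q^{\dim Q_B}=\sum_{G\subseteq Q_y}(-1)^{n-\dim G}q^{\dim G}=(-1)^nf(Q_y,-q).\tag{6}$$

The antipode of a monomial function is given by the standard formula [4, 8], which we verify below:
$$S(M_{(a_1,\dots,a_k)})=(-1)^k\sum_{i_1\ge\dots\ge i_k}x_{i_1}^{a_1}\cdots x_{i_k}^{a_k}.\tag{7}$$
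It says that $S(M_B)$ is $(-1)^{\dim B}$ times the sum of $\mathbf x_\omega$ over all $\omega\in\mathbb Z_{>0}^n$ with $-\omega\in\overline B$. Apply $S$ to (1) and use (6) with $y=-\omega$:
$$S(F_q(Q))=\sum_{\omega\in\mathbb Z_{>0}^n}\mathbf x_\omega\sum_{B:\ -\omega\in\overline B}(-1)^{\dim B}q^{\dim Q_B}=(-1)^n\sum_{\omega\in\mathbb Z_{>0}^n}f(Q_{-\omega},-q)\,\mathbf x_\omega .$$
Grouping the vectors $\omega$ by braid cell gives Theorem 2. ∎

**Verification of (7).** By definition, the antipode is determined by $S(1)=1$ and the recursion
$$\sum_{j=0}^kS(M_{(a_1,\dots,a_j)})\,M_{(a_{j+1},\dots,a_k)}=0\qquad(k\ge1).$$
For $1\le j\le k$, let $V_j$ be the sum of $x_{i_1}^{a_1}\cdots x_{i_k}^{a_k}$ over $i_1\ge\dots\ge i_j<i_{j+1}<\dots<i_k$. Put $V_0=V_{k+1}=0$. Substitute the right side of (7) into the recursion. The $j$-th term becomes $(-1)^j(V_j+V_{j+1})$, where for $0<j<k$ the two summands correspond to $i_j<i_{j+1}$ and $i_j\ge i_{j+1}$. The sum telescopes to $0$, as required. ∎

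## 4. An example and two consequences

**The octahedron.** Let $Q=\operatorname{conv}\{e_i+e_j:1\le i<j\le4\}$. The cell of the vertex $e_3+e_4$ is $\{\omega_1,\omega_2<\omega_3,\omega_4\}$. Cutting it by $\omega_1-\omega_2$ gives pieces of dimensions $4,3,4$, and each piece is then cut by $\omega_3-\omega_4$. So each of the six vertices contributes three cuts with $d=4$ and one with $d=3$. The cells of all other faces are already braid cells. Hence
$$\mathbf{ps}(F_q(Q))(m)=6\binom m4+12q\binom m3+8q^2\binom m2+q^3m+18\binom{m+1}4+6\binom{m+1}3 .$$
At $m=-1$ this is $6-12q+8q^2-q^3=f(Q,-q)$.

**The Aguiar–Ardila formula.** The factor $q^{\dim G}$ was only carried along in the proof, so it can be replaced by an indeterminate $t_G$. The count in Section 2, at $m=-1$, then gives
$$\sum_B(-1)^{\dim B}\,t_{Q_B}=\sum_G(-1)^{n-\dim G}\,t_G .$$
Reading $t_G$ as the face $G$, the left side is Takeuchi's expression for the antipode of $Q$ in the Hopf monoid of generalized permutohedra. The right side is the cancellation-free formula of [1, Theorem 7.1] for polytopes. Comparing coefficients of $t_G$ also recovers [5, Proposition 2.3], the input to the original proof.

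**Rehberg's reciprocity theorem.** For a composition $\alpha$ with $k$ parts, (7) gives
$$\mathbf{ps}(S(M_\alpha))(m)=(-1)^k\binom{m+k-1}{k}=\mathbf{ps}(M_\alpha)(-m).$$
Specialize Theorem 2 and substitute $\omega_i\mapsto m+1-\omega_i$. Adding a constant to all coordinates does not change the braid cell. So for every integer $m\ge1$,
$$(-1)^n\,\mathbf{ps}(F_{-q}(Q))(-m)=\sum_{\omega\in[m]^n}f(Q_\omega,q).$$
The coefficient of $q^k$ is the reciprocity theorem of [9] for $k$-dimensional faces.
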